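\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

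\title[Elementary transformations between projective bundles]
{Elementary transformations between projective bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every semistable $\PP^{n-1}$-bundle on a complex curve of
genus $g\ge2$ is obtained from the product by at most $ng+\frac n2\sqrt g$
elementary transformations, and that any two such bundles are joined by
$ng+O(n\sqrt{g\log g})$ of them. Both bounds are asymptotically optimal as
$n$ and $g$ grow.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$ and let
$n\ge2$. Every $\PP^{n-1}$-bundle over $C$ is the bundle $\PP(E)$ of rank
one quotients of a vector bundle $E$ of rank $n$, which is unique up to
tensoring with a line bundle. A point of $\PP(E)$ determines a subsheaf
$E'\subseteq E$ of colength one. The passage from $\PP(E)$ to $\PP(E')$ is
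the \textit{elementary transformation} centred at that point, and its
inverse is the elementary transformation centred at a hyperplane in a fibre
of $\PP(E')$. These operations, also called Hecke transformations, are a
basic tool for constructing vector bundles and studying their moduli
\cite{tyurin,maruyama73,nr}.

Any two projective bundles $P,P'$ of the same rank are joined by a finite
chain of such transformations. Write $\dist(P,P')$ for the length of a
shortest chain, and $P_0:=C\times\PP^{n-1}$ for the product. The problem is
to determine how large this distance can be.

For ruled surfaces the problem goes back to Maruyama and Nagata
\cite{mn} (see also \cite{maruyama70}), in whose work the bound $2g+1$
appears. In higher rank, Tyurin's parametrisation \cite{tyurin} rests on
the fact that a \emph{general} bundle of degree $ng$ contains
$\cO_C^{\oplus n}$ with colength $ng$. For an \emph{arbitrary} semistable
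bundle, the standard argument is to twist until the bundle is globally
generated, which gives $\dist(P,P_0)\le2ng$. That argument cannot be
improved: Raynaud's bundles \cite{raynaud} show that the constant $2g$ is
optimal if only point centres are used (Proposition \ref{onesided}).

We show that this factor of two disappears once both kinds of centre are
allowed. To include unstable bundles, let
$\lambda_1\ge\dots\ge\lambda_n$ be the Harder--Narasimhan slopes of $E$,
each repeated as many times as the rank of its graded piece, and set
$$\iota(\PP(E)):=\min_{c\in\R}\sum_{i=1}^n|\lambda_i-c|.$$
This number vanishes exactly when $E$ is semistable, in which case we also
call $\PP(E)$ semistable.

\begin{theorem*}[Theorems \ref{radius} and \ref{diameter}]
Let $P$ and $P'$ be $\PP^{n-1}$-bundles over $C$.
\begin{enumerate}
\item We have
$\iota(P)\le\dist(P,P_0)\le\iota(P)+ng+\frac n2\sqrt g$.
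\item If $P$ is semistable, then also
$\dist(P,P_0)\le ng+\lfloor n^2/4\rfloor$.
\item If $P$ and $P'$ are semistable, then
$\dist(P,P')\le ng+9n\sqrt{g\log g}$.
\end{enumerate}
\end{theorem*}

A general stable $P$ has $\dist(P,P_0)\ge ng-g/n$. Hence the largest
distance between two semistable projective bundles is $(1+o(1))ng$ as $n$
and $g$ tend to infinity, at any relative rate and for every curve. For
$n=2$, the bound in (2) is $2g+1$. Our answer is asymptotic: we do not
determine the exact maximum for given $n$ and $g$, and we do not know
whether the error terms have the right order.

The proof studies the degrees at which the sections of a general twist
$E\otimes L$ span subbundles of rank $1,2,\dots,n$. These are an analogue
of successive minima \cite{mahler}. For Raynaud's bundles they are spread
out, and we need a bound on their spread which does not depend on the rank.
We obtain it by restricting Picard sheaves to the preimage of $C$ under
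multiplication by $2$ on the Jacobian. Base change by multiplication maps
is a known device, used for instance by Pardini \cite{pardini} and in the
theory of cohomological rank functions \cite{jp}.

Section \ref{secelm} contains the definitions and the lower bounds.
Section \ref{sectwists} is devoted to general twists, and Section
\ref{secmain} deduces the theorem. Section \ref{seconesided} treats chains
which use only point centres.

\section{Elementary transformations}\label{secelm}

We write $\mu(E)$ for the slope of $E$ and $K_C$ for the canonical bundle.
We will use that semistability is preserved by tensor products and by
pull-back along finite maps of smooth complex curves
\cite[Theorem 3.1.4, Lemma 3.2.2]{hl}.

\begin{definition}
A \textbf{chain of length $\ell$} is a sequence of rank $n$ vector bundles
$E_0,\dots,E_\ell$ in which, for each $i$, one of $E_{i-1}$ and $E_i$ is a
subsheaf of colength one of the other. The \textbf{distance} $\dist(P,P')$
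is the least length of a chain with $\PP(E_0)\simeq P$ and
$\PP(E_\ell)\simeq P'$ over $C$.
\end{definition}

Chains can be tensored with line bundles and concatenated, so the triangle
inequality holds. If $E\to E'$ is an injective map of rank $n$ bundles, a
composition series of its cokernel gives
\begin{equation}\label{inclusion}
\dist(\PP(E),\PP(E'))\le\deg E'-\deg E.
\end{equation}

There are two lower bounds, coming from instability and from a count of
parameters.

\begin{proposition}\label{lower}
The following hold.
\begin{enumerate}
\item Every $P$ satisfies $\dist(P,P_0)\ge\iota(P)$.
\item A general stable bundle $E$ of rank $n$ and any given degree
satisfies $\dist(\PP(E),P_0)\ge ng-g/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E'\subseteq E$ have colength one. For every $t$, the
Harder--Narasimhan subbundle of $E'$ with slopes at least $t$ maps into
that of $E$. Hence $\lambda_i(E')\le\lambda_i(E)$ for all $i$, and
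$\sum_i|\lambda_i(E)-\lambda_i(E')|=1$. Each step of a chain therefore
changes $\iota$ by at most one, which proves (1).

For (2), regard the terms of a chain starting at $\cO_C^{\oplus n}$ as
subsheaves of $\C(C)^{\oplus n}$. Once the directions of the $\ell$
inclusions are fixed, such chains form a variety of dimension $n\ell$. Let
$N$ be its open subset where $E_\ell$ is stable. The group $\PGL_n(\C)$
acts freely on $N$, because stable bundles are simple. The map from
$N\times\Pic^k(C)$ to the moduli space of stable bundles given by
$E_\ell\otimes L$ is constant on orbits, so its image has dimension at most
$n\ell+g-(n^2-1)$. If $\ell<ng-g/n$, this is less than $n^2(g-1)+1$, the
dimension of the moduli space. For a given degree there are only finitely
many choices of such $\ell$, of directions and of $k$, so (2) follows.
\end{proof}

\section{Sections of general twists}\label{sectwists}

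\subsection{The generic minima}

Let $W$ be a vector bundle of rank $r$ on $C$. For $d\in\Z$ and a general
$L\in\Pic^d(C)$, set
$$h_d:=h^0(W\otimes L),\qquad \rho_d:=h_d-h_{d-1},\qquad
\mu_d:=\mu(W)+d.$$
Let $W_L\subseteq W$ be the subbundle such that $W_L\otimes L$ is
generically spanned by the global sections of $W\otimes L$. If $L$ and
$x\in C$ are general, then $L(-x)$ is general. Evaluating sections at $x$,
we see that $W_L$ has rank $\rho_d$. Since $W_L\subseteq W_{L(x)}$, the
sequence $\rho_d$ is nondecreasing. It equals $0$ for $d\ll0$ and $r$ for
$d\gg0$.

\begin{definition}
The \textbf{generic minima} of $W$ are the integers $z_1\le\dots\le z_r$
such that $\rho_d=\#\{i:z_i\le d\}$ for every $d$. We denote their mean by
$\bar z$.
\end{definition}

Summing the $\rho_e$ over $e\le d-1$, and then comparing with
Riemann--Roch for $d\gg0$, we find
\begin{equation}\label{minima}
h_{d-1}=\sum_{i=1}^r(d-z_i)_+,\qquad \bar z=g-\mu(W),
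\end{equation}
where $u_+:=\max(u,0)$.

\begin{lemma}\label{nogaps}
If $W$ is semistable, then $z_{i+1}-z_i\le1$ for $1\le i<r$.
\end{lemma}

\begin{proof}
Otherwise $d:=z_i$ satisfies $0<\rho_d=\rho_{d+1}<r$. Take general
$L\in\Pic^d(C)$ and $x,x'\in C$. The subbundles $W_L$ and $W_{L(x-x')}$ lie
in $W_{L(x)}$ and all three have the same rank, so they coincide. Doing
this $g$ times joins a general pair of points of $\Pic^d(C)$. Therefore
$W_L$ is a fixed subbundle $W'$ for general $L$ of degree $d$, and also for
general $L$ of degree $d+1$.

All generic minima of $W'$ are at most $d$. By \eqref{minima} and
Riemann--Roch, $H^1(W'\otimes L)=0$ for general $L$ of degree $d+1$. For
such $L$ we also have $H^0(W'\otimes L)=H^0(W\otimes L)$, and hence
$H^0((W/W')\otimes L)=0$. So all generic minima of $W/W'$ are at least
$d+2$. The second formula in \eqref{minima} now gives
$\mu(W')\ge\mu(W/W')+2$, contradicting semistability.
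\end{proof}

\subsection{Picard sheaves}

Lemma \ref{nogaps} is of no use when the rank is large. For that case we
let $L$ vary in a complete family.

Fix $c_0\in C$, put $J:=\Pic^0(C)$, and let $a:C\to J$ be the map
$a(x)=\cO_C(x-c_0)$. Let $\cP$ be the Poincar\'e bundle on $C\times J$
which is trivial on $\{c_0\}\times J$, and let $p:C\times J\to J$ be the
projection. We omit pull-backs from $C$ in the notation. Define
$$H_d:=p_*(W(dc_0)\otimes\cP),\qquad T_d:=-\deg a^*\det H_d.$$
The sheaf $H_d$ is torsion-free of rank $h_d$, so $T_d=0$ for $d\ll0$. When
$W$ is a line bundle and $d\gg0$, the class of $\det H_d$ is minus that of
the theta divisor \cite[Chapter VII]{acgh}, which has degree $g$ on $C$.
Filtering $W$ by line bundles, we get
\begin{equation}\label{total}
T_d=rg\qquad\text{for }d\gg0.
\end{equation}

\begin{proposition}\label{key}
If $W$ is semistable, then for every $d\in\Z$ we have
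\begin{align}
T_{d-1}+h_{d-1}&\le\rho_d\,\mu_d,\label{keyzero}\\
T_d-T_{d-1}&\ge4\bigl(h_{d-1}+\rho_d(g-\mu_d)\bigr).\label{keyhalf}
\end{align}
\end{proposition}

\begin{proof}
Let $\cI$ be the image of the evaluation map $p^*H_d\to W(dc_0)\otimes\cP$.
It is a torsion-free sheaf of rank $\rho_d$ on $C\times J$. We first
compute its determinant.

Consider the smooth morphism $m:C\times J\to J$ given by
$m(x,L)=L\otimes a(x)^{-1}$. On $C\times C\times J$, with coordinates
$(y,x,L)$, let $\Delta$ be the divisor $y=x$ and let $\cP_y$ be the
pull-back of $\cP$ by $(y,L)$. The line bundles
$$\cP_y\otimes\cO(d\{y=c_0\}-\Delta)\quad\text{and}\quad
(1\times m)^*\cP\otimes\cO((d-1)\{y=c_0\}-\{x=c_0\})$$
agree on each curve $C\times\{(x,L)\}$ and on the divisor $y=c_0$. They are
isomorphic by the seesaw principle. Tensor with $W$ in the variable $y$ and
push forward along $y$. By flat base change, the kernel of the evaluation
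map is $m^*H_{d-1}\otimes\cO_C(-c_0)$. Hence
\begin{equation}\label{determinant}
\det\cI\simeq p^*\det H_d\otimes(m^*\det H_{d-1})^{-1}
\otimes\cO_C(h_{d-1}c_0).
\end{equation}

Let $f:C'\to C$ be a connected finite \'etale cover and let $b:C'\to J$ be
a morphism. For $L\in J$, put $\gamma_L:=(f,L\otimes b):C'\to C\times J$.
The resulting map $C'\times J\to C\times J$ is \'etale and surjective. For
general $L$, the curve $\gamma_L$ therefore avoids the locus where $\cI$ is
not locally free, which has codimension at least two. It also meets the
open set where $\cI$ is a subbundle. Thus $\gamma_L^*\cI$ is a subsheaf of
rank $\rho_d$ of the semistable bundle
$f^*(W(dc_0))\otimes\gamma_L^*\cP$, and
\begin{equation}\label{slope}
\deg\gamma_L^*\det\cI\le\rho_d\,(\mu_d\deg f+\deg\gamma_L^*\cP).
\end{equation}

Translations of $J$ preserve numerical classes of line bundles, and
multiplication by $k$ multiplies them by $k^2$. Take first $C'=C$ and $b$
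constant. Then \eqref{determinant} and \eqref{slope} give \eqref{keyzero}.

Now let $C'$ be a connected component of
$\{(x,B)\in C\times J:B^{\otimes2}\simeq a(x)\}$, with its two projections
$f$ and $b$, and put $e:=\deg f$. We have $p\circ\gamma_L=L\otimes b$ and
$m\circ\gamma_L=L\otimes b^{-1}$. Since $b^{\otimes2}=a\circ f$, formula
\eqref{determinant} gives
$$\deg\gamma_L^*\det\cI
=e\Bigl(-\frac{T_d}4+\frac{T_{d-1}}4+h_{d-1}\Bigr).$$
On $C\times C$ we have
$(1\times a)^*\cP\simeq\cO(\Delta-\{c_0\}\times C-C\times\{c_0\})$, whose
degree on the diagonal is $-2g$. As
$(1\times[2])^*\cP\simeq\cP^{\otimes2}$, it follows that
$\deg\gamma_L^*\cP=-eg$. Substituting in \eqref{slope} yields
\eqref{keyhalf}.
\end{proof}

\begin{corollary}\label{variance}
If $W$ is semistable, then $0\le T_{d-1}\le T_d\le rg$ for all $d$, and
$$\sum_{i=1}^r|z_i-\bar z|\le\frac r2\sqrt g.$$
\end{corollary}

\begin{proof}
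By \eqref{minima} we have $g-\mu_d=\bar z-d$, and so
$$s_d:=h_{d-1}+\rho_d(g-\mu_d)=\sum_{z_i\le d}(\bar z-z_i)\ge0.$$
The first claim follows from \eqref{keyhalf} and \eqref{total}, which also
give $\sum_ds_d\le rg/4$. For any integer $M\ge z_r$ we have
$$\sum_ds_d=\sum_{d<M}s_d=\sum_i(M-z_i)(\bar z-z_i)=\sum_i(z_i-\bar z)^2.$$
The second claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

Using both inequalities of Proposition \ref{key} gives faster decay away
from the mean.

\begin{corollary}\label{tail}
Let $W$ be semistable and set $j:=\lceil\sqrt{2g\log g}\,\rceil+1$. If
$\mu_d\le g-j$, then $h_{d-1}\le r/4$.
\end{corollary}

\begin{proof}
If $j\ge g$, then $\mu_{d-1}<0$ and $h_{d-1}=0$. Assume that $j<g$. For
$1\le i\le j-1$, the integer $e:=d+j-i$ satisfies $\mu_e\le g-i$. From
\eqref{keyzero} we get $T_{e-1}\le g\rho_e$, and then \eqref{keyhalf} gives
$$T_e\ge T_{e-1}+4i\rho_e\ge\Bigl(1+\frac{4i}g\Bigr)T_{e-1}
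\ge\exp(i/g)\,T_{e-1}.$$
Combining these inequalities, we obtain
$$rg\ge T_{d+j-1}\ge\exp\Bigl(\frac{j(j-1)}{2g}\Bigr)T_d\ge g\,T_d.$$
Finally, \eqref{keyhalf} gives $4h_{d-1}\le T_d\le r$.
\end{proof}

\section{The distance between projective bundles}\label{secmain}

\subsection{Distance to the product}

Every bundle contains a sum of line bundles with colength exactly $ng$,
whose summands differ by the amounts recorded in the generic minima. This
gives the following estimate.

\begin{proposition}\label{basis}
Let $E$ be a vector bundle with generic minima $z_1,\dots,z_n$. For every
$t\in\R$,
$$\dist(\PP(E),P_0)\le ng+\sum_{i=1}^n|z_i-t|.$$
\end{proposition}

\begin{proof}
The sum attains its minimum at one of the $z_i$, so we may assume that $t$
is one of them. Take a general line bundle $L_{z_1}$ of degree $z_1$. For
$z_1\le d<z_n$, define $L_{d+1}:=L_d(x_d)$ with $x_d\in C$ general. Each
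$L_d$ is then general of degree $d$.

The spaces $H^0(E\otimes L_d)$ are nested, and span subspaces of dimension
$\rho_d$ of the generic fibre. We can therefore choose sections
$s_i\in H^0(E\otimes L_{z_i})$ which form a basis of the generic fibre.
They define an injective map
$$S:=\bigoplus_{i=1}^nL_{z_i}^{-1}\longrightarrow E.$$
By \eqref{minima} we have $\deg E-\deg S=\deg E+\sum_iz_i=ng$, so
$\dist(\PP(E),\PP(S))\le ng$ by \eqref{inclusion}. The $i$-th summand of
$S$ is turned into $L_t^{-1}$ by adding or removing $|z_i-t|$ points. This
gives a chain of length $\sum_i|z_i-t|$ from $S$ to
$(L_t^{-1})^{\oplus n}$, whose projectivisation is $P_0$.
\end{proof}

\begin{theorem}\label{radius}
Every $\PP^{n-1}$-bundle $P$ over $C$ satisfies
$$\iota(P)\le\dist(P,P_0)\le\iota(P)+ng+\frac n2\sqrt g.$$
If $P$ is semistable, then also $\dist(P,P_0)\le ng+\lfloor n^2/4\rfloor$.
\end{theorem}

\begin{proof}
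The lower bound is Proposition \ref{lower}. Write $P=\PP(E)$. Let $G_k$ be
the Harder--Narasimhan graded pieces of $E$, and let $z_{k,i}$ be their
generic minima. We have $h^0(E\otimes L)\le\sum_kh^0(G_k\otimes L)$, so
\eqref{minima} gives
$$\sum_i(t-z_i)_+\le\sum_{k,i}(t-z_{k,i})_+$$
for $t\in\Z$. Both sides are affine between consecutive integers, so this
holds for all $t\in\R$. Moreover $\sum_iz_i=\sum_{k,i}z_{k,i}$, again by
\eqref{minima}. Since $|u|=2u_+-u$, we deduce that
$$\sum_i|z_i-t|\le\sum_{k,i}|z_{k,i}-t|.$$
Choose $c$ attaining the minimum in the definition of $\iota(P)$, and put
$t:=g-c$. Then
$$|z_{k,i}-t|\le|z_{k,i}-(g-\mu(G_k))|+|\mu(G_k)-c|.$$
Summing, and applying Corollary \ref{variance} to each $G_k$, we get
$\sum_i|z_i-t|\le\frac n2\sqrt g+\iota(P)$. The upper bound follows from
Proposition \ref{basis}.

If $E$ is semistable, take instead $t:=z_m$ with $m=\lceil n/2\rceil$.
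Lemma \ref{nogaps} gives
$\sum_i|z_i-z_m|\le\sum_i|i-m|=\lfloor n^2/4\rfloor$.
\end{proof}

\begin{example}
Let $n>g$ and let $E$ be a general stable bundle of degree zero. Then
$H^0(E\otimes L)=0$ for general $L$ of degree $g-1$, by semicontinuity from
the trivial bundle. All generic minima are thus equal to $g$. Propositions
\ref{basis} and \ref{lower} give exactly $\dist(\PP(E),P_0)=ng$.
\end{example}

\subsection{Two semistable bundles}

Passing through $P_0$ would double the leading term, so we work directly
with homomorphisms between the two bundles. Their obstruction space will be
removed one transformation at a time, on whichever side is more effective.
The next lemma shows that one of the two sides is always effective. Its
proof uses a standard perturbation argument for spaces of operators (see,
for example, \cite{bs}).

\begin{lemma}\label{linear}
Let $V,V'$ be finite-dimensional complex vector spaces and let
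$B\subseteq\Hom(V',V)$ be a nonzero subspace. There is a vector $v\in V'$
with $\dim Bv\ge\sqrt{\dim B/3}$, or a functional $\xi\in V^*$ with
$\dim\xi B\ge\sqrt{\dim B/3}$.
\end{lemma}

\begin{proof}
Choose $v$ and $\xi$ so that $k:=\dim Bv$ and $k':=\dim\xi B$ are maximal.
Let $\theta\in B$ satisfy $\theta v=0$. We claim that its image lies in
$Bv$. Otherwise, pick $w$ with $\theta w\notin Bv$ and a basis
$\theta_1v,\dots,\theta_kv$ of $Bv$. For small $\varepsilon\ne0$, the
vectors $\theta_i(v+\varepsilon w)$ and
$\theta w=\varepsilon^{-1}\theta(v+\varepsilon w)$ are linearly
independent. This contradicts the maximality of $k$.

Dually, if $\xi\theta=0$, then the transpose of $\theta$ has image in
$\xi B$. Hence a subspace of $B$ of codimension at most $k+k'$ lies in
$Bv\otimes\xi B$, and $\dim B\le kk'+k+k'\le3\max(k,k')^2$.
\end{proof}

\begin{proposition}\label{kill}
Let $E,E'$ be vector bundles such that $U:=E'^*\otimes E\otimes K_C$ is
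semistable of slope at most $g-1$. There are vector bundles
$E_1\subseteq E$ and $E_1'\supseteq E'$, with finite colengths adding up to
at most $2\sqrt{3g\,h^0(U)}$, such that $H^1(E_1^*\otimes E_1')=0$.
\end{proposition}

\begin{proof}
Start from $E_1=E$ and $E_1'=E'$. At any stage, the Serre dual of
$H^1(E_1^*\otimes E_1')$ is
$$A:=\Hom(E_1',E_1\otimes K_C)\subseteq H^0(U).$$
Suppose that $\alpha:=\dim A$ is positive. Let $I\subseteq U$ be the
subsheaf generated by $A$, and let $\rho$ be its rank. It contains
$\cO_C^{\oplus\rho}$ with colength $\deg I$, and $\deg I\le\rho(g-1)$ by
semistability. Hence $\alpha\le\rho+\deg I\le g\rho$.

Take a general point $x$, at which no transformation has been made yet. The
image $B$ of $A$ in $U_x$ has dimension $\rho\ge\alpha/g$. Trivialise $K_C$
at $x$ and apply Lemma \ref{linear}. If it gives a functional $\xi$,
replace $E_1$ by the kernel of $\xi:E_1\to\C_x$. The new space $A$ is then
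cut out by $\xi\theta(x)=0$. If it gives a vector $v$, enlarge $E_1'$ by
allowing a simple pole at $x$ in the direction $v$. The new space is then
cut out by $\theta(x)v=0$.

In both cases $\alpha$ drops by at least $\sqrt{\alpha/(3g)}$, so
$\sqrt\alpha$ drops by at least $1/(2\sqrt{3g})$. We reach $\alpha=0$ after
at most $2\sqrt{3g\,h^0(U)}$ steps.
\end{proof}

\begin{theorem}\label{diameter}
Any two semistable $\PP^{n-1}$-bundles $P,P'$ over $C$ satisfy
$$\dist(P,P')\le ng+9n\sqrt{g\log g}.$$
\end{theorem}

\begin{proof}
Write $P=\PP(E)$ and $P'=\PP(E')$. The bundle
$U=E'^*\otimes E\otimes K_C$ is semistable of rank $n^2$. Let $j$ be as in
Corollary \ref{tail}. After tensoring $E'$ with a general line bundle of
suitable degree, we may assume that
$$g-j-2<\mu(U)\le g-j-1\qquad\text{and}\qquad h^0(U)\le n^2/4.$$
In particular, $\mu(E')-\mu(E)=2g-2-\mu(U)<g+j$.

Proposition \ref{kill} provides $E_1\subseteq E$ and $E_1'\supseteq E'$, of
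total colength $c\le n\sqrt{3g}$, with $H^1(E_1^*\otimes E_1')=0$. Fix
$x\in C$. By this vanishing, the sections of $E_1^*\otimes E_1'(x)$ surject
onto its fibre at $x$. So there is a map $E_1\to E_1'(x)$ which is an
isomorphism at $x$, and hence injective. By \eqref{inclusion},
$$\dist(P,P')\le c+\deg E_1'(x)-\deg E_1<2c+n(g+j+1).$$
The right-hand side is at most $n(g+\sqrt{2g\log g}+2\sqrt{3g}+3)$. For
$g\ge2$, this is at most $ng+9n\sqrt{g\log g}$.
\end{proof}

Together with Proposition \ref{lower}, the two theorems give the
asymptotic answer.

\begin{corollary}
Let $R_n(C)$ be the largest distance from a semistable $\PP^{n-1}$-bundle
to the product, and let $D_n(C)$ be the largest distance between two
semistable $\PP^{n-1}$-bundles. Then
$$1-\frac1{n^2}\le\frac{R_n(C)}{ng}\le1+\frac1{2\sqrt g},\qquad
1-\frac1{n^2}\le\frac{D_n(C)}{ng}\le1+9\sqrt{\frac{\log g}g}.$$
\end{corollary}

\section{Chains with only point centres}\label{seconesided}

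Let $\dist_+(P)$ be the least number of transformations centred at points
which take $P=\PP(E)$ to $P_0$. Equivalently, it is the least degree of a
twist $E\otimes L$ which is generically spanned by its sections.

We use the following result of Raynaud \cite[Section 3]{raynaud}. For every
$m\ge1$ there is a semistable bundle $R_m$ on $C$, of rank $m^g$ and slope
$g/m$, such that $H^0(R_m\otimes M)\ne0$ for all $M\in\Pic^0(C)$.

\begin{proposition}\label{onesided}
The supremum of $\dist_+(P)/n$, over all $n$ and all semistable
$\PP^{n-1}$-bundles $P$ on $C$, equals $2g$.
\end{proposition}

\begin{proof}
A semistable bundle has a twist with slope in $(2g-1,2g]$, and that twist
is globally generated. Hence $\dist_+(P)\le2ng$.

For the converse, let $m>g$, put $E:=R_m^*$, and let $L$ be any line bundle
of degree $2g-1$. By Serre duality, $H^1(E\otimes L)=0$, because
$R_m\otimes K_C\otimes L^{-1}$ is semistable of negative slope. On the
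other hand, $H^1(E\otimes L(-x))\ne0$ for every $x\in C$. So the sections
of $E\otimes L$ span none of its fibres. No twist of lower degree is
generically spanned either, since that property is preserved by adding an
effective divisor. Therefore $\dist_+(\PP(E))\ge n(2g-g/m)$ with $n=m^g$,
and we let $m$ tend to infinity.
\end{proof}

\begin{remark}
By Theorem \ref{radius}, the same bundles are within $ng+\frac n2\sqrt g$
steps of the product once hyperplane centres are allowed. For large $m$,
every shortest chain from $\PP(R_m^*)$ to $P_0$ must therefore use
hyperplane centres.
\end{remark}

\end{document}
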